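\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\bs}{\boldsymbol}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\lv}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf SUMS OF NUMBERS IN MIS\`ERE PLAY:\\ THE MONOID AND PARTIAL ORDER MODULO DEAD-ENDING GAMES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Milley and Renault showed that sums of canonical-form numbers, tested only against one another, have mis\`ere monoid $\mathbb{Z}$, and they ordered the individual numbers modulo the dead-ending universe. We treat arbitrary sums of numbers modulo the whole dead-ending universe. The monoid is the free abelian group on the dyadic rationals in $(0,1]$, so equivalence can be decided in polynomial time. Its partial order contains every finite poset, and deciding whether one sum of numbers is at least another is PSPACE-complete. The monoid and the order are the same modulo every set of games between the dicot and the blocking universes.

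\section*{Keywords}
Combinatorial game; Mis\`ere; Dead-ending; Numbers; Monoid; PSPACE-complete.

\section{Introduction}
Under normal play, a sum of numbers is just another number. Under mis\`ere play, what such a sum is worth depends on the games that may be played alongside it. If only numbers are allowed, Milley and Renault \cite{MR13} proved that the sum is worth an integer, obtained by counting moves. The numbers that occur in {\sc domineering} or {\sc hackenbush}, however, are surrounded by other {\em dead-ending} games, in which a player who has run out of moves never moves again. Which identities between numbers hold in this larger setting, and when does Left prefer one sum of numbers to another?

A few examples show that neither the normal-play value nor the move count gives the answer. Modulo dead-ending games we will see that
$$\bs{1}+\bs{\tfrac12}\equiv\bs{\tfrac32},\qquad \bs{\tfrac12}+\bs{\tfrac12}<\bs{1},\qquad \bs{\tfrac12}+\bs{\tfrac14}<\bs{\tfrac34},$$
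although the two sides of the last inequality agree in both value and move count.

This paper answers both questions. Apart from cancelling a number against its conjugate, the only valid identities are those that split off an integer part, as in the first example (Theorem \ref{monoid}). The partial order is decided by a recursive test (Theorem \ref{compare}), which we solve explicitly for some families of sums. In general the order is PSPACE-complete (Theorem \ref{pspace}). Thus the simple criterion that \cite{MR13} gives for two numbers has no polynomial-time extension to sums, unless $\mathrm{P}=\mathrm{PSPACE}$.

\subsection{Mis\`ere background}
All games are short, and a player who has no move on his or her turn wins. We use the standard notation of \cite{ANW}, and write $\overline{G}$ for the conjugate of $G$. For a set of games $\U$, we have $G\geq H$ (mod $\U$) if, for every $X\in\U$, Left wins $G+X$ moving first (second) whenever she wins $H+X$ moving first (second). If also $H\geq G$ then $G\equiv H$ (mod $\U$). This way of restricting mis\`ere comparison is due to Plambeck and Siegel \cite{PS}.

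A {\em Left end} is a game with no Left option. It is {\em dead} if all its followers are Left ends. A Left end $X$ is {\em blocked} if each $X^R$ either is a blocked Left end or has a Left option that is one. Right ends are treated symmetrically. A game is a {\em dicot}, {\em dead-ending}, or {\em blocking} if every end among its followers is zero, dead, or blocked, respectively. These games form universes $\D\subset\E\subset\B$, each closed under sums, followers and conjugates (see \cite{MR13,DM}). We also use Siegel's {\em adjoint} \cite{S15}: for every game $G$ there is a dicot $G^\circ$ such that the second player wins $G+G^\circ$.

For a dyadic rational $a$, let $\bs{a}$ be the game tree of its normal-play canonical form. We call such games {\em numbers}, and write $\Q$ for the set of finite sums of numbers. For $a\geq0$, the {\em left-length} $l(a)$ is the number of consecutive Left moves that take $\bs a$ to zero. It equals $\lfloor a\rfloor$ plus the number of ones in the binary expansion of the fractional part of $a$. Milley and Renault \cite[Section 4]{MR13} proved that the monoid of $\Q$ modulo $\Q$ is $\mathbb{Z}$, and that numbers are invertible modulo $\E$. They also determined the order of single numbers modulo $\E$; in particular,
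\begin{equation}\label{MR}
\text{if } a>b>0 \text{ and } l(a)\leq l(b), \text{ then } \bs a\geq \bs b \pmod{\E}.
\end{equation}

Later work has produced general tools. Recursive comparison tests are known for $\D$ and $\E$ \cite{LMNRS}, for $\B$ \cite{DM}, and more generally \cite{LNS,S23}. The invertible elements of $\E$ and $\B$ are the so-called $\mathcal{P}$-free games \cite{MR22,DM,DMM}; see \cite{DY} for other universes. Huntemann, Maciosowski and Milley \cite{HMM} recently gave a comparison test and canonical forms modulo the $\mathcal{P}$-free games, which is a coarser relation than ours. To our knowledge, neither the relations among sums of numbers modulo $\E$ nor the complexity of their order has been determined. In normal play, sums of small games are known to be PSPACE-complete \cite{Morris}, but sums of numbers are trivial there.

Section 2 derives a comparison test for sums of numbers. Section 3 studies the differences of adjacent numbers, which are the increments by which a move changes a sum. Section 4 determines the monoid and gives some explicit facts about the partial order. Section 5 proves that the order is PSPACE-complete.

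\section{Preliminary results}
We attach two additive quantities to a sum of numbers. Zero summands are always discarded.

\begin{defn}
The {\em value} $v(G)$ of $G\in\Q$ is the rational sum of its summands. The {\em margin} $w(G)$ is the sum of $l(|a|)$ over the negative summands $\bs a$, minus the sum of $l(a)$ over the positive summands $\bs a$.
\end{defn}

If $a>0$ then $l(a^L)=l(a)-1$. If, moreover, $a$ has denominator $2^j>1$, then $a^R=a+2^{-j}$ and $1\leq l(a^R)\leq l(a)$. Hence a Left move raises the margin by at most one, and by exactly one if it is made in a positive number. Symmetrically, a Right move lowers the margin by at most one, and by exactly one if it is made in a negative number.

The first four results below adapt known arguments \cite{MR13,LMNRS,LNS,DMM} to sums of numbers. We include the proofs because we need the statements in this exact form.

\begin{lem}\label{outcome}
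Let $G\in\Q$ and let $X$ be a blocked Left end. Left wins $G+X$ moving first if $w(G)\geq0$, and moving second if $w(G)\geq1$. For $X=0$ these conditions are also necessary.
\end{lem}

\begin{proof}
We prove both sufficiency claims by induction on $G+X$. Suppose that $w(G)\geq0$ and Left starts. If $G$ has a positive summand, she moves in it and reaches margin at least $1$. Otherwise either she has no move, and wins, or her move leaves a nonempty sum of negative numbers, which again has margin at least $1$.

Suppose that $w(G)\geq1$ and Right starts. There is a negative summand, so he must move. A move in $G$ leaves margin at least $0$. After a move in $X$, either $X^R$ is a blocked Left end or Left can restore one. She wins by induction in each case. Necessity for $X=0$ follows from the symmetric claims for Right.
\end{proof}

\begin{defn}
A sum $G\in\Q$ is {\em secure} if $w(G)\geq0$ and every Right option of $G$ has a secure Left option.
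\end{defn}

\begin{lem}\label{secure}
If $G\in\Q$ is secure then $G\geq0$ (mod $\B$). For every $G\in\Q$ we have $G+\overline G\equiv0$ (mod $\B$).
\end{lem}

\begin{proof}
Suppose that Left wins $X\in\B$, moving first or second. In $G+X$ she follows her strategy in $X$, and answers each Right move in $G$ by returning to a secure sum. When it is Right's turn he has a move in $X$, since Left is winning there. If it becomes Left's turn at a Left end of $X$, that end is blocked, and she wins by Lemma \ref{outcome}. Finally, $G+\overline G$ is secure by the copying strategy, and it is its own conjugate.
\end{proof}

The converse holds even when only dicots are available as tests.

\begin{thm}\label{compare}
Let $\U$ be any set of games with $\D\subseteq\U\subseteq\B$, and let $G,H\in\Q$. Then $G\geq H$ (mod $\U$) if and only if $G+\overline H$ is secure.
\end{thm}

\begin{proof}
If $G+\overline H$ is secure, then $G\equiv G+\overline H+H\geq H$ (mod $\B$) by Lemma \ref{secure}.

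Conversely, suppose that $G\geq H$ (mod $\D$). Let $Z$ be the dicot whose Left option is $0$ and whose Right options are the adjoints of the followers of $G$. Then Right wins $K+Z$ moving first, for every follower $K$ of $G$. For each follower $F$ of $H$, define a dicot $X_F$ as follows. Its Left options are $Z$ and the games $X_{F^R}$. Its Right options are the games $X_{F^L}$, together with $0$ if $F$ has no positive summand, and also $*=\{0\mid0\}$ if $F$ is a nonempty sum of negative numbers.

Left wins $F+X_F$ moving second. She copies Right's moves until he uses an option $0$ or $*$; she answers the latter by moving $*$ to $0$; and in both cases she wins by Lemma \ref{outcome}. Hence Left wins $G+X_H$ moving second.

It remains to show, by induction, that $K+\overline F$ is secure whenever Left wins $K+X_F$ moving second, where $K$ and $F$ are followers of $G$ and $H$. Each Right move in $K+\overline F$ corresponds to a Right move in $K+X_F$. Left has a winning reply, and it is not a move to $Z$. So it corresponds to a reply in $K+\overline F$, whose result is secure by induction.

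We must also check the margin. If $K+\overline F$ has a negative summand, then Right's move there lowers the margin by one. Left's reply raises it by at most one and makes it nonnegative, so $w(K+\overline F)\geq0$. Otherwise $K$ has only positive summands and $F$ only negative ones. Right's move to $K+0$ shows that $w(K)\geq0$, so $K=0$. Then $F=0$ too, since otherwise Right would win by moving to $*$. Again $w(K+\overline F)\geq0$.
\end{proof}

All these sets $\U$, including $\E$, therefore induce the same relations on $\Q$. From now on we write them simply as $\geq$ and $\equiv$. The quotient $\Gamma=\Q/{\equiv}$ is a partially ordered abelian group, and we write $-G$ for $\overline G$. Left wins a secure sum moving second in normal play, so both $v$ and $w$ are order-preserving homomorphisms on $\Gamma$.

A single test game is enough to decide the order. It is a one-sided variant of the large zugzwang used in \cite{LMNRS}.

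\begin{lem}\label{switch}
Let $G\in\Q$, let $n$ be an integer at least the sum of $l(|a|)$ over the negative summands of $G$, and let $S=\{\bs n\mid0\}$. Left wins $G+S$ moving second if and only if $G\geq0$. She wins moving first if and only if some $G^L\geq0$.
\end{lem}

\begin{proof}
Every follower $K$ of $G$ has $w(K+\bs n)\leq0$, so Left loses if she ever moves in $S$. If $K\geq0$ then Left wins $K+S$ moving second, because she wins $S\in\E$ moving second. Conversely, suppose that she wins $K+S$ moving second. Right's move to $K+0$ shows that $w(K)\geq0$. Her winning reply to $K^R+S$ is some $K^{RL}+S$, and $K^{RL}$ is secure by induction. So $K$ is secure. This proves the first claim for all followers of $G$, and the second claim follows.
\end{proof}

Write $G\rhd0$ if some $G^L\geq0$. By Lemma \ref{switch} with $n$ large, if $G\geq H$ and $H\rhd0$ then $G\rhd0$. In particular, the property $G\rhd0$ depends only on the class of $G$, and it is preserved by adding an element $\geq0$. We use this constantly, along with the following form of Theorem \ref{compare}:
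\begin{equation}\label{test}
G\geq0\quad\Longleftrightarrow\quad w(G)\geq0\ \text{ and }\ G^R\rhd0\text{ for every }G^R.
\end{equation}
The test may be applied to any sum of numbers that represents the class of $G$.

\begin{lem}\label{translate}
If $a\geq0$ and $b=a+1$, then $\bs b\equiv\bs a+\bs1$.
\end{lem}

\begin{proof}
Induct on the birthday of $a$, the case $a=0$ being trivial. For $a>0$ we have $b^L=a^L+1$, and $b^R=a^R+1$ when these exist. Let $G=\bs b-\bs a-\bs1$, so that $w(G)=0$. In both $G$ and $-G$, Left answers a Right move in one of the first two summands by the matching move in the other. The result is equivalent to zero by induction. The only remaining Right move is from $G$ to $\bs b-\bs a$, and Left replies to $\bs b^L-\bs a$. Since $b^L\geq a$ and $l(b^L)=l(a)$, this is $\geq0$ by \eqref{MR}. Thus $G\geq0$ and $-G\geq0$.
\end{proof}

\section{Dyadic intervals}
By Lemma \ref{translate}, every element of $\Gamma$ is a sum of numbers from $[-1,1]$, and we now use only such representatives. A number has {\em depth} $j$ if its denominator in lowest terms is $2^j$. The depth of a sum is the largest depth of a summand.

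Let $u$ be a binary word. We write $|u|$ for its length, $u[i]$ for its prefix of length $i$, and $u^-$ for $u$ without its last letter. Let $t(u)$ be the number of ones at the end of $u$, so that $t(u)=0$ if $u$ is empty or ends in $0$. For words of equal length, $u\succeq u'$ means that $u$ has a one wherever $u'$ does.

\begin{defn}
Let $p_u$ be the rational with binary expansion $0.u$, let $q_u=p_u+2^{-|u|}$, and let $m_u$ be their midpoint, so that $\bs m_u=\{\bs p_u\mid\bs q_u\}$. The {\em interval} of $u$ is the game $e_u=\bs q_u-\bs p_u$. We abbreviate $c_j=e_{0^j}$; this is the number $2^{-j}$.
\end{defn}

The empty word gives $e_\emptyset=\bs1$. We have $e_u\equiv e_{u0}+e_{u1}$ and $w(e_\emptyset)=w(e_{u0})=-1$. It follows that
$$v(e_u)=2^{-|u|},\qquad w(e_u)=t(u)-1.$$
The next four facts are read off from the endpoints.
\begin{itemize}
\item[(I1)] In a number of depth $j$, a Left move subtracts, and a Right move adds, an interval $e_y$ with $|y|=j$. In $\bs m_u$ Left subtracts $e_{u0}$ and Right adds $e_{u1}$. In $-\bs m_u$ Left subtracts $e_{u1}$ and Right adds $e_{u0}$.
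\item[(I2)] The game $e_\emptyset$ has no Right option. Any other $e_u$ has the Right option $e_{u^-}$ and at most one more. The extra option is $e_u+e_{r1}$ if $u=r01^k$ with $k\geq1$, and $e_u+e_{r0}$ if $u=r10^k$ with $k\geq1$.
\item[(I3)] Each Right option of $-e_u$ is $e_y-e_u$ for a prefix $y$ of $u$, and $y=u$ occurs. Equivalently, each Left option of $e_u$ is $e_u-e_y$ for such a $y$.
\item[(I4)] If $y$ is a prefix of $u$, then $e_y-e_u$ is a sum of $|u|-|y|$ intervals.
\end{itemize}
By (I3) we have $e_u\rhd0$. Together with (I1), this shows that $G\rhd0$ if and only if $G\geq e_y$ for some word $y$.

Our first lemma says that adding intervals cannot harm Left, provided that the margin can pay for them.

\begin{lem}\label{add}
Let $H\geq0$ and let $F$ be a sum of $k$ intervals.
\begin{itemize}
\item[(a)] If $w(H+F)\geq0$ then $H+F\geq0$.
\item[(b)] If $k\geq1$ and $w(H+F)\geq-1$ then $H+F\rhd0$.
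\end{itemize}
\end{lem}

\begin{proof}
First we show that $e_y\geq0$ if $y$ ends in $1$, by induction on $|y|$. The margin is nonnegative. The Right options are $e_{y^-}\rhd0$ and possibly $e_y+e_{r1}$, where $e_y\rhd0$ and $e_{r1}\geq0$ by induction. So \eqref{test} applies.

Next we show that if $t(y)=0$, $H\geq0$ and $w(H)\geq1$, then $H+e_y\geq0$. Induct on $|y|$ and, for fixed $y$, on the game tree of $H$. The margin is nonnegative. Right's moves in $e_y$ lead to $H+e_{y^-}\rhd0$ and possibly to $(H+e_{r0})+e_y$, which is $\rhd\,0$ by induction on $|y|$. If he moves to $H^R+e_y$, choose $H^{RL}\geq0$. If $w(H^{RL})\geq1$, then $H^{RL}+e_y\geq0$ by induction. Otherwise $w(H^{RL})=0\leq w(H^R)$. Then $H^R\equiv H^{RL}+e_x$ with $w(e_x)\geq0$, so $x$ ends in $1$. Hence $H^R\geq0$ and $H^R+e_y\rhd0$.

For (a), first add to $H$ the intervals of $F$ whose words end in $1$, and then add the others one at a time. Each of the latter lowers the margin by exactly one, so the margin is at least $1$ before it is added. For (b), if some interval of $F$ has margin $-1$, set it aside and apply (a) to the rest. Otherwise every interval of $F$ is both $\geq0$ and $\rhd\,0$.
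\end{proof}

We can now describe the order of the intervals completely. It is a subsequence order on the values that $t$ takes along a word.

\begin{thm}\label{intervals}
We have $e_u\geq e_{u'}$ if and only if there are integers $0\leq\sigma_0<\sigma_1<\dots<\sigma_{|u|}=|u'|$ such that $t(u[i])\geq t(u'[\sigma_i])$ for $0\leq i\leq|u|$.
\end{thm}

\begin{proof}
We establish two claims.

\medskip\noindent{\em Claim 1: if $u$ is nonempty, $t(u)\geq t(u')$ and $e_{u^-}-e_{u'}\rhd0$, then $e_u\geq e_{u'}$.}

Induct on $|u|$, and apply \eqref{test} to $G=e_u-e_{u'}$. We have $w(G)\geq0$. By (I3) and (I4), a Right move in $-e_{u'}$ leaves a nonempty sum of intervals. Its margin is at least $-1$, so it is $\rhd\,0$ by Lemma \ref{add}(b). The move to $e_{u^-}-e_{u'}$ is covered by the hypothesis. It remains to treat the extra option in (I2).

Suppose that $u=r01^k$ with $k\geq1$. Since $e_r-e_{r0}\equiv e_{r1}\rhd0$, induction gives $e_{r1}\geq e_{r0}$. Also $e_{r0}\geq e_{u^-0}$, by (I4) and Lemma \ref{add}(a). Hence $G+e_{r1}\geq G+e_{u^-0}\equiv e_{u^-}-e_{u'}\rhd0$.

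Suppose that $u=r10^k$ with $k\geq1$, so that $t(u')=0$. By hypothesis, $e_{u^-}-e_{u'}\equiv H+e_x$ for some $H\geq0$ and some word $x$. Then $e_r-e_{u'}\equiv H+e_x+(e_r-e_{u^-})$ has margin $t(r)\geq0$, so it is $\rhd\,0$ by Lemma \ref{add}(b). Induction gives $e_{r0}\geq e_{u'}$, and therefore $G+e_{r0}\geq e_u\rhd0$.

\medskip\noindent{\em Claim 2: if $e_x-e_{u'}\rhd0$, then $e_x\geq e_y$ for some proper prefix $y$ of $u'$.}

Induct on $|u'|$. A Left move in $e_x$ leaves a negative value, by (I3), so Left's good move is in $-e_{u'}$. If it is to $-e_{(u')^-}$, we are done. Otherwise, by (I2), we have $e_x-e_{u'}-e_{rb}\geq0$, where $r$ is a prefix of $u'$, $b$ is a letter, and $|rb|<|u'|$. Right can move $-e_{u'}$ to zero, so $e_x-e_{rb}\rhd0$. Induction gives $e_x\geq e_y$ for a prefix $y$ of $r$.

\medskip
We now prove the theorem by induction on $|u|$. Each side implies $t(u)\geq t(u')$, so assume this. If $u$ is empty, both sides hold, by (I4) and Lemma \ref{add}(a). If $u$ is nonempty, it suffices to show that $e_u\geq e_{u'}$ if and only if $e_{u^-}\geq e_y$ for some proper prefix $y$ of $u'$. Necessity follows from \eqref{test} and Claim 2. For sufficiency, note that
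$$e_{u^-}-e_{u'}\equiv(e_{u^-}-e_y)+(e_y-e_{u'})$$
has margin $t(u^-)-t(u')\geq t(u)-1-t(u')\geq-1$. It is thus $\rhd\,0$ by Lemma \ref{add}(b), and Claim 1 applies.
\end{proof}

\begin{cor}\label{cases}
The following hold for all words.
\begin{itemize}
\item[(a)] If $|u|=|u'|$, then $e_u\geq e_{u'}$ if and only if $u\succeq u'$.
\item[(b)] If $|y|\leq j$ then $e_y\geq c_j$. Also $e_y\geq e_{y0}$, and $e_{y0}\geq e_{yx0}$.
\item[(c)] If $u$ ends in $0$ and contains at least $j$ zeros, then $c_j\geq e_u$ and $e_{0^j1}\geq e_{u1}$.
\item[(d)] If $u\succeq u'$, then $0\leq e_{ux}-e_{u'x}\leq e_u-e_{u'}$.
\end{itemize}
\end{cor}

\begin{proof}
In (a), the only possible choice in Theorem \ref{intervals} is $\sigma_i=i$. The inequalities in (b) are also direct instances of that theorem. For (c), choose $\sigma_0,\dots,\sigma_j$ among $0$ and the positions of the zeros of $u$. For (d), observe that $e_u-e_{u'}$ is the sum of $e_{ux'}-e_{u'x'}$ over all words $x'$ of length $|x|$, and each term is $\geq0$ by (a).
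\end{proof}

\section{Sums of numbers}
\subsection{The monoid of $\Q$ inside $\E$}
We can now show that Lemma \ref{translate} and cancellation of conjugates account for every identity between sums of numbers.

\begin{thm}\label{monoid}
Modulo any set $\U$ with $\D\subseteq\U\subseteq\B$, and in particular modulo $\E$, the monoid of sums of numbers is the free abelian group with basis
$$\{\bs a : a\text{ dyadic},\ 0<a\leq1\}.$$
An element $G$ is a Left win if $w(G)>0$, a next-player win if $w(G)=0$, and a Right win if $w(G)<0$.
\end{thm}

\begin{proof}
The outcomes are given by Lemma \ref{outcome}, and the listed numbers generate $\Gamma$ by Lemma \ref{translate}. Suppose that a nontrivial integer combination $G$ of them is equivalent to zero. Write $G$ so that no number occurs together with its conjugate, and let $j$ be its depth. Since $v(G)=0$, we have $j\geq1$.

Let $Y_L$ be the set of words $y$ of length $j$ such that a Left move in $G$ subtracts $e_y$, as in (I1). Define $Y_R$ similarly for Right. If $\bs m_u$ or $-\bs m_u$ is a summand of depth $j$, then one of $u0,u1$ lies in $Y_L$ and the other in $Y_R$. So the two sets are nonempty and disjoint.

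Take $y\in Y_R$. Since $G\geq0$, Left has a reply $G+e_y-e_{y'}\geq0$ to the corresponding Right move. Its value is nonnegative, so her move is in a summand of depth $j$. This was already a summand of $G$, and thus $y'\in Y_L$. As $G\equiv0$, we obtain $e_y\geq e_{y'}$, and so $y\succeq y'$ by Corollary \ref{cases}(a).

Therefore each word of $Y_R$ lies strictly above a word of $Y_L$. The same argument for $-G$ shows that each word of $Y_L$ lies strictly above a word of $Y_R$. The finite set $Y_L\cup Y_R$ then has no minimal element, a contradiction.
\end{proof}

For dyadic $a\in(0,1)$, let $k_a(G)$ count the summands of $G$ whose absolute value has fractional part $a$, with negative summands counted as $-1$. Theorem \ref{monoid} says that
\begin{equation}\label{equiv}
G\equiv H\quad\Longleftrightarrow\quad v(G)=v(H)\ \text{ and }\ k_a(G)=k_a(H)\text{ for all }a.
\end{equation}
The monoid $\mathbb{Z}$ of \cite{MR13} is the quotient of this group by the kernel of $w$.

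\subsection{The partial order of $\Q$ inside $\E$}
Two features of the order follow at once from Section 3. The first extends \eqref{MR} to sums, and it asks for the length condition only in total.

\begin{cor}
If $a_i\geq b_i\geq0$ for all $i$, and $\sum l(a_i)\leq\sum l(b_i)$, then $\sum\bs a_i\geq\sum\bs b_i$.
\end{cor}

\begin{proof}
Subdivide $[b_i,a_i]$ into dyadic pieces of equal length. By Lemma \ref{translate}, $\bs a_i-\bs b_i$ is equivalent to a sum of intervals. Apply Lemma \ref{add}(a) with $H=0$.
\end{proof}

The second shows how much of the order is invisible to the value and the margin.

\begin{cor}
Every finite poset embeds in $\Gamma$ as a set of differences of two numbers, all with the same value and the same margin.
\end{cor}

\begin{proof}
Every finite poset embeds in some $(\{0,1\}^j,\succeq)$. Use the map $u\mapsto e_{u0}$ and Corollary \ref{cases}(a).
\end{proof}

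For example, $e_1>e_0$ and $e_{10}>e_{00}$ are the two inequalities displayed in the introduction.

\section{The complexity of the partial order}
We will encode a quantified Boolean formula in a sum of numbers. The players' moves at great depth will choose the truth values. Each choice is recorded as a difference of two intervals, which Right can preserve while the depth decreases. At a depth assigned to each clause, the margin then counts the false literals of that clause.

Two lemmas are needed. The first supplies Right's strategy.

\begin{lem}\label{draft}
Let $j\geq1$, let $H$ have depth less than $j$, and let
$$G=H+\sum_{r=1}^{2d}\varepsilon_r\,e_{y_rb_r},$$
where each $y_r$ is a word of length $j-1$, each $b_r$ is a letter, and $\varepsilon_r=\pm1$. Suppose that $v(G)=0$ and $G\geq0$. Then there are indices $r_1,\dots,r_d$ with $r_k\leq2k-1$ such that
$$H-\sum_{r\,:\,\varepsilon_r=-1}e_{y_r}+\sum_{k=1}^d e_{y_{r_k}}\ \geq\ 0.$$
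\end{lem}

\begin{proof}
Each of the $2d$ terms contains exactly one number of depth $j$, namely $\pm\bs m_{y_r}$. A move in that number turns $e_{y_rb_r}$ into $0$ if Left makes it, and into $e_{y_r}$ if Right does. It turns $-e_{y_rb_r}$ into $-e_{y_r}$ if Left makes it, and into $0$ if Right does. In both cases Right's result exceeds Left's by $e_{y_r}$.

Let Right always move at depth $j$, in the untouched term of least index, and let Left always reply to a position $\geq0$. Right's move raises the value from $0$ to $2^{-j}$. So Left must also move at depth $j$, in another untouched term, and the value returns to $0$. Only $2k-2$ terms have been touched before Right's $k$th move, so its index $r_k$ is at most $2k-1$. After $d$ rounds we reach the displayed position.
\end{proof}

The second lemma bounds the cost to Left of changing one letter of a word. For $a\geq1$ put
$$z_a=c_{a-1}-2c_a\equiv e_{0^{a-1}1}-e_{0^a}.$$
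Then $z_a\geq0$, $v(z_a)=0$ and $w(z_a)=1$. We think of $z_a$ as one unit of margin, which lasts until play reaches depth $a$.

\begin{lem}\label{window}
\begin{itemize}
\item[(a)] If $H\geq0$, $w(H)\geq1$, and $H$ has depth less than $b$, then $H\geq z_b$. In particular $z_a\geq z_b$ for $a<b$.
\item[(b)] Let $\alpha,\beta,\gamma$ be words, where $\alpha$ ends in $0$ and contains at least $a-1$ zeros, and let $b>|\alpha1\gamma0|$. Then
$$e_{\alpha1\gamma0\beta}-e_{\alpha0\gamma0\beta}\ \leq\ z_a-z_b.$$
\end{itemize}
\end{lem}

\begin{proof}
(a) The sum $H+2c_b-c_{b-1}$ has nonnegative margin. A Right move in $c_b$ leaves $H+c_b\rhd0$. Any other Right move adds some $e_y$ with $|y|\leq b-1$, and $e_y\geq c_{b-1}$. The result is then at least $H+2c_b$, which is $\rhd\,0$ by Lemma \ref{add}(b).

(b) We first apply \eqref{test} to
$$G=z_a+2\bs m_\alpha-\bs p_\alpha-\bs q_\alpha\equiv z_a+e_{\alpha0}-e_{\alpha1}.$$
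Since $t(\alpha1)=1$, we have $w(G)=0$. There are three kinds of Right move.

A move in $z_a$ adds some $e_y\geq c_a$. We have $G+c_a\equiv(e_{0^{a-1}1}-e_{\alpha1})+e_{\alpha0}$, which is $\rhd\,0$ by Corollary \ref{cases}(c).

A move in $\bs m_\alpha$ leaves $z_a+e_{\alpha0}\rhd0$.

A move in $-\bs q_\alpha$ adds $e_\alpha$. A move in $-\bs p_\alpha$ adds $e_{r0}$, where $\alpha=r10^k$ with $k\geq1$, and $e_{r0}\geq e_\alpha$ by Corollary \ref{cases}(b). In both cases the result is at least $G+e_\alpha\equiv z_a+2e_{\alpha0}$, which is $\rhd\,0$ by Lemma \ref{add}(b).

Hence $z_a\geq e_{\alpha1}-e_{\alpha0}$. Now put $\Delta=e_{\alpha1\gamma0}-e_{\alpha0\gamma0}$. Corollary \ref{cases}(d) gives $z_a-\Delta\geq0$. This sum has margin $1$, and it has depth less than $b$ because $a\leq|\alpha|+1$. By (a), $\Delta\leq z_a-z_b$. A second use of Corollary \ref{cases}(d) appends $\beta$.
\end{proof}

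In the following theorem, a sum of numbers is given as a list of dyadic rationals written in binary.

\begin{thm}\label{pspace}
Let $\D\subseteq\U\subseteq\B$. Deciding whether $G\geq H$ (mod $\U$), for sums of numbers $G$ and $H$, is PSPACE-complete, even when all summands lie in $(0,1]$. It can be done in polynomial time if either the number of summands or their denominators are bounded. Equivalence can always be decided in polynomial time.
\end{thm}

\begin{proof}
The last statement follows from \eqref{equiv}.

\medskip\noindent{\em Upper bounds.}
By Lemma \ref{translate}, $G-H\equiv k\cdot\bs1+K$, where $k$ is an integer and $K$ is a sum of $d$ numbers from $(-1,1)$. If $k>w(K)$ then the margin is negative, and if $k<-d$ then the value is negative. So we may assume that $|k|$ is bounded by the input length. A number of depth $j$ in $(-1,1)$ has at most $j+2$ followers. Thus every sequence of moves has polynomial length, and \eqref{test} can be evaluated in polynomial space. If $d$ or the depth is bounded, there are only polynomially many followers up to reordering of summands, and we can tabulate them.

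\medskip\noindent{\em The reduction.}
Deciding the truth of a formula $Q_1x_1\cdots Q_nx_n\,(C_1\wedge\dots\wedge C_m)$, where each $Q_i$ is a quantifier and each clause has three literals on distinct variables, is PSPACE-complete \cite{SM}. We construct a sum $G_0$ of numbers from $[-1,1]$ such that $G_0\geq0$ if and only if the formula is true. Moving its negative summands to the other side gives the form stated in the theorem.

Put $\lambda=3m+2$ and $N=m\lambda$. For $h\in\{0,1,2,3\}^m$, let $W(h)$ be the word of length $N$ whose $k$th block of $\lambda$ letters is
$$0^{\lambda-1-h_k}\,1^{h_k}\,0.$$
Each $W(h)$ ends in $0$ and has at most $3m$ ones, and $t(W(h)[k\lambda-1])=h_k$. For $0\leq i\leq n$, let $s_i=W(h)$, where $h_k$ is the number of variables among $x_1,\dots,x_i$ that occur in $C_k$. For a literal $\xi\in\{x_i,\neg x_i\}$, obtain $u_\xi$ from $s_{i-1}$ by raising $h_k$ by one for each clause $C_k$ that contains $\xi$. Then
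\begin{equation}\label{chain}
s_{i-1}\preceq u_\xi\preceq s_i.
\end{equation}

For a word $u$ of length $N$, write $u\lv{j}$ for the interval of the word formed by the first $j$ letters of $u000\cdots$. The statement that $\xi\in\{x_i,\neg x_i\}$ is {\em false} will be recorded by
$$D_\xi\lv{j}=s_{i-1}\lv{j}-u_\xi\lv{j}.$$
Let $L_i=N+3m(n+1-i)$ for $1\leq i\leq n+1$, so that $L_{n+1}=N$. Define
$$T_i=\begin{cases}
s_{i-1}\lv{L_i}+s_i\lv{L_i}-u_{x_i}\lv{L_i}-u_{\neg x_i}\lv{L_i} & \text{if } Q_i=\exists,\\[2pt]
s_{i-1}\lv{L_i-1}-u_{x_i}\lv{L_i}-u_{\neg x_i}\lv{L_i} & \text{if } Q_i=\forall.
\end{cases}$$
We describe an assignment to $x_1,\dots,x_i$ by the list $\pi=(\xi_1,\dots,\xi_i)$ of its false literals. Call $\pi$ {\em good} if the quantified formula that remains after this assignment is true. Put
$$G(\pi;j)=2z_1+\sum_{r\leq i}D_{\xi_r}\lv{j}+\sum_{r>i}T_r.$$
All these sums have value $0$. The empty assignment gives $G_0=2z_1+\sum_{r=1}^n T_r$. It has $O(n)$ summands of depth at most $L_1$, and can be computed in polynomial time.

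\medskip\noindent{\em If the formula is true, then $G_0\geq0$.}
By Corollary \ref{cases}(d),
\begin{equation}\label{lift}
D_\xi\lv{j}\geq D_\xi\lv{N}\qquad(j\geq N).
\end{equation}
We show that $G(\pi;N)\geq0$ for every good $\pi$, by downward induction on its length.

Suppose that $\pi$ assigns all the variables. Put $Z_k=z_{(k-1)\lambda+1}-z_{k\lambda+1}$, which is $\geq0$ by Lemma \ref{window}(a). Raising a coordinate $h_k\leq2$ by one changes $W(h)$ from $\alpha0\gamma0\beta$ to $\alpha1\gamma0\beta$, where $\gamma=1^{h_k}$ and $|\alpha1\gamma0|=k\lambda$. The word $\alpha$ ends in $0$, and the number of its zeros is at least
$$(k-1)(\lambda-3)+\lambda-4\ \geq\ (k-1)\lambda.$$
By Lemma \ref{window}(b), the change raises the interval by at most $Z_k$. Hence $D_\xi\lv{N}\geq-\sum_{k\,:\,\xi\in C_k}Z_k$. Since $\pi$ is good, every clause has at most two false literals, and so
$$G(\pi;N)\ \geq\ 2z_1-2\sum_{k=1}^mZ_k\ \equiv\ 2z_{N+1}\ \geq\ 0.$$

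Now let $\pi=(\xi_1,\dots,\xi_{i-1})$ be good, with $i\leq n$. Write $L=L_i$ and $G(\pi;N)=K+T_i$. Then $K$ has depth at most $L-3m$, and $K+D_\xi\lv{N}=G(\pi,\xi;N)$ for $\xi\in\{x_i,\neg x_i\}$.

\smallskip\noindent{\em Case 1: $Q_i=\exists$.}
Some extension $(\pi,\xi)$ is good. By \eqref{chain}, Corollary \ref{cases}(a) and \eqref{lift}, we have $T_i\geq D_\xi\lv{L}\geq D_\xi\lv{N}$. Thus $K+T_i\geq0$ by induction.

\smallskip\noindent{\em Case 2: $Q_i=\forall$.}
Both extensions are good. By induction and \eqref{lift}, $K+D_\xi\lv{j}\geq0$ for both literals and all $j\geq N$. In particular $w(K)\geq0$. Write $s=s_{i-1}$. For either literal,
\begin{equation}\label{reply}
K+s\lv{j}-u_\xi\lv{j'}\rhd0\qquad(N\leq j<j').
\end{equation}
Indeed, Left moves to $K+s\lv{j}-u_\xi\lv{j'-1}$, which is at least $K+D_\xi\lv{j'-1}$ by Corollary \ref{cases}(b).

Write $u=u_{x_i}$ and $u'=u_{\neg x_i}$. We show by induction on $j$ that
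$$F_j=K+s\lv{j}-u'\lv{j+1}-u\lv{L}\ \geq\ 0\qquad(L-3m\leq j\leq L-1).$$
This suffices, since $F_{L-1}=K+T_i$. The margin of $F_j$ is $w(K)+1>0$.

First suppose that Right moves in a number of depth at most $L-3m$, adding $e_y$. The word of $u\lv{L}$ ends in $0$ and has at least $L-3m$ zeros, so $e_y\geq c_{L-3m}\geq u\lv{L}$ by Corollary \ref{cases}(b) and (c). Hence $F_j+e_y\geq K+s\lv{j}-u'\lv{j+1}\rhd0$, by \eqref{reply}.

This covers all moves in $K$. It also covers all moves in the left endpoints of the three displayed intervals, since these have depth at most $N\leq L-3m$. A move in the right endpoint of $u\lv{L}$ or of $u'\lv{j+1}$ removes that term, and \eqref{reply} applies. The only move left is from $s\lv{j}$ to $s\lv{j-1}$, with $j>L-3m$. Left answers it by moving $-u'\lv{j+1}$ to $-u'\lv{j}$, and reaches $F_{j-1}\geq0$. This completes Case 2.

\medskip\noindent{\em If $G_0\geq0$, then the formula is true.}
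Let $\pi=(\xi_1,\dots,\xi_i)$. Suppose that $j>L_{i+1}$, or that $i=n$ and $j\geq2$. We claim that
\begin{equation}\label{persist}
G(\pi;j)\geq0\quad\Longrightarrow\quad G(\pi;j-1)\geq0.
\end{equation}
Apply Lemma \ref{draft} to the intervals of the terms $D_{\xi_r}\lv{j}$, listed in the order of the words
\begin{equation}\label{list}
s_0\preceq u_{\xi_1}\preceq s_1\preceq u_{\xi_2}\preceq\dots\preceq s_{i-1}\preceq u_{\xi_i}.
\end{equation}
The rest of the sum has depth less than $j$. Since $r_k\leq2k-1$, Corollary \ref{cases}(a) gives $e_{y_{r_k}}\leq s_{k-1}\lv{j-1}$. The position produced by the lemma is therefore at most $G(\pi;j-1)$, which proves \eqref{persist}.

We now show that $G(\pi;L_{i+1})\geq0$ implies that $\pi$ is good, by downward induction on the length $i$ of $\pi$. The case $i=0$ is what we need.

If $i=n$, then \eqref{persist} gives $G(\pi;k\lambda-1)\geq0$ for each $k$. The margin of this sum is
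$$2+\sum_{r=1}^n\bigl(t(s_{r-1}[k\lambda-1])-t(u_{\xi_r}[k\lambda-1])\bigr)=2-\#\{r:\xi_r\in C_k\}.$$
It is nonnegative, so every clause has a true literal.

If $i<n$, write $L=L_{i+1}$ and $x=x_{i+1}$. Apply Lemma \ref{draft} to $G(\pi;L)$ with $j=L$, placing the terms of depth $L$ in $T_{i+1}$ after the list \eqref{list}. As before, $e_{y_{r_k}}\leq s_{k-1}\lv{L-1}$ for $k\leq i$.

\smallskip\noindent{\em Case 1: $Q_{i+1}=\exists$.}
Continue the list with $s_i,u_x,u_{\neg x},s_{i+1}$. Then $e_{y_{r_{i+1}}}\leq s_i\lv{L-1}$. Also $r_{i+2}\leq2i+3$, so $e_{y_{r_{i+2}}}\leq u_{\xi'}\lv{L-1}$ for some $\xi'\in\{x,\neg x\}$. This bound cancels the term $-u_{\xi'}\lv{L-1}$. We obtain $G(\pi,\xi;L-1)\geq0$, where $\xi$ is the other literal.

\smallskip\noindent{\em Case 2: $Q_{i+1}=\forall$.}
Let $\xi$ be either literal and $\xi'$ the other. Continue the list with $u_{\xi'},u_\xi$; the term $s_i\lv{L-1}$ now belongs to the part of smaller depth. Then $e_{y_{r_{i+1}}}\leq u_{\xi'}\lv{L-1}$, and again $G(\pi,\xi;L-1)\geq0$.

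\smallskip
In both cases, \eqref{persist} gives $G(\pi,\xi;L_{i+2})\geq0$, so $(\pi,\xi)$ is good by induction. This holds for some $\xi$ in Case 1 and for both in Case 2. Hence $\pi$ is good.
\end{proof}

The mis\`ere winner of a sum of numbers is found by counting moves. One additional game is enough to change this completely.

\begin{cor}\label{oneswitch}
It is PSPACE-complete to decide whether Left, moving second under mis\`ere play, wins a sum of numbers from $[-1,1]$ and one game $\{\bs n\mid0\}$, with $n$ given in unary.
\end{cor}

\begin{proof}
Every play has polynomial length, so the problem is in PSPACE. Hardness follows from Theorem \ref{pspace} and Lemma \ref{switch}.
\end{proof}

\section{Future directions}
In Corollary \ref{oneswitch}, the integer $n$ grows with the instance. It would be interesting to know whether it can be taken to be $0$: is it already hard to find the mis\`ere winner of a sum of numbers and a single $*$?

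Theorem \ref{monoid} covers every universe between $\D$ and $\B$. It cannot hold in the universe of all games, where no nonzero game is invertible (see \cite{DY}). We do not know which monoids the numbers generate in the other universes that are not contained in $\B$.

\end{document}
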